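\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{algorithm,algorithmic}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\bo{\mathring{\beta}}
\def\bmin{\mathring{\beta}_{min}}
\def\R{\mathbb{R}}
\def\Ex{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\Mult{\mathrm{Mult}}
\def\Solve{\mathrm{Solve}}
\def\Search{\mathrm{Search}}
\def\Score{\mathrm{Score}}

\title{The Minimal Signal Strength\\ for Model Selection with Convex Losses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a well-conditioned normal linear model, $t$ relevant predictors can be found among $p$ once their coefficients exceed a multiple of $\sqrt{\log p/n}$. For general convex losses, as in quantile regression, support vector machines or misspecified logistic regression, the known guarantees need much stronger signals or much smaller models. We find the signal strength that is really needed. If the gradient of the risk has H\"older smoothness $s\ge 3/2$, it equals $\sqrt{\log p/n}+(t/n)^{s/2}$, up to logarithmic factors in the second term. The upper bound is attained by the Lasso followed by one pass through the data, and the loss need not be differentiable. The lower bound applies to every procedure and holds already in correctly specified median regression with independent predictors. Thus the linear-model rate survives up to $t\approx n^{1-1/s}$ and no further. For quantile regression with a Lipschitz density this limit is $\sqrt n$. We also show that best subset selection is suboptimal by a power of $n$ for some smooth losses.
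\end{abstract}

List of keywords: bias reduction, convex loss function, generalized information criterion, minimax lower bound, quantile regression, selection consistency

\section{Introduction}

Suppose that a predictive model depends on $t$ out of $p$ predictors, and that $p$ may be far larger than the sample size $n$. A basic question about model selection is how large the smallest nonzero coefficient $\bmin$ has to be. For well-conditioned normal linear models the answer is $\sqrt{\log p/n}$. This order is necessary \cite{Shen13}, and refinements of the Lasso attain it for $t$ up to the order $n/\log p$ \cite{Zhang13}.

Much less is known for other losses. Pokarowski et al.\ \cite{Pok19} proposed the Screening--Selection (SS) algorithm, which orders the Lasso coefficients and then applies the Generalized Information Criterion (GIC). They proved its consistency for general convex losses. In the scaling used here, their Theorem~4 needs $\bmin\gtrsim t\sqrt{(t\vee\log p)/n}$. Thresholding an estimator with an optimal $\ell_2$ error needs $\bmin\gtrsim\sqrt{t\log p/n}$ \cite{BC11}. Results on concave penalties for quantile regression and support vector machines (SVM) also lose a power of $t$, and most of them require $t=o(\sqrt n)$ \cite{WWL12,FXZ14,ZWWL16,TWZ22}. It has been unclear whether these losses come from the proofs, from the algorithms or from the problem itself.

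We show that all three play a part. The answer depends on the H\"older smoothness $s$ of the gradient of the {\it expected} loss. For every $s>1$ we give an algorithm, called {\it Screening--Debiasing--Selection} (SDS), which is consistent when
\begin{equation}\label{intro_up}
\bmin\gtrsim \sqrt{\frac{\log p}{n}}+(\log n)^{s-1}\Big(\frac{t\log p}{n}\Big)^{s/2}
\end{equation}
(Theorem~\ref{th_up}; in this section $p\ge n$). After one Lasso fit it uses $O(np)$ operations. Conversely, for $s\ge3/2$ no procedure is uniformly consistent when
\begin{equation}\label{intro_low}
\bmin\lesssim \sqrt{\frac{\log p}{n}}+\Big(\frac{t}{n\log n}\Big)^{s/2}
\end{equation}
(Theorem~\ref{th_low}). For instance, let $p$ be polynomial in $n$ and let $t=n^a$ with $0<a<1$. Then the critical signal strength is
$$
n^{-\min\{1,\;s(1-a)\}/2+o(1)}.
$$

Two cases deserve mention. The usual assumption in quantile regression, a Lipschitz conditional density, gives $s=2$. The critical strength is then about $\sqrt{\log p/n}+t/n$, so there is a true barrier at $t\approx\sqrt n$. For the logistic loss every $s$ is allowed, whether or not the logistic model is correct. Hence SDS attains the rate $\sqrt{\log p/n}$, with no extra logarithm, whenever $t\log p\le n^{1-\epsilon}$.

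Searching harder for a small empirical loss does not achieve \eqref{intro_up}. For an infinitely smooth loss, best subset selection can fail at $\bmin\asymp t/n$ even if $t$ is known (Theorem~\ref{th_bss}). The reason is that fitting $t$ coefficients biases the scores of the remaining predictors. SDS removes this bias up to order $s$ using only subgradients of the loss.

Section~\ref{sec_up} introduces the models and the algorithm and states the upper bound. Section~\ref{sec_low} contains the lower bounds. Earlier work is compared with each result in the remarks that follow it. Section~\ref{sec_con} lists what remains open, and the proofs are in the appendix.

\section{Predictive Models with Convex Losses}\label{sec_up}

\subsection{Models}

Let $(y_1,x_1),\ldots,(y_n,x_n)$ be independent copies of $(y,x)$, where $x\in\R^p$ and $n\ge3$. The {\it contrast} $\phi(z,y)$ is convex and $1$-Lipschitz in $z$, and $\dot\phi$ denotes its right derivative in $z$. The {\it risk} is
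$$
R(\beta)=\Ex[\phi(\beta^Tx,y)-\phi(0,y)].
$$
As in \cite[Section 3]{Pok19}, the true parameter $\bo$ is a minimizer of the risk, and no model for $y$ is assumed. Put $T={\rm supp}(\bo)$, $t=|T|\ge1$ and $\bmin=\min_{j\in T}|\bo_j|$.

We write $|\cdot|_q$ for the $\ell_q$ norm, and $\|\cdot\|$ for the $\ell_2$ norm and the induced norms of linear and multilinear maps. The vector $v_A$ agrees with $v$ on the set $A$ and is zero elsewhere.

Fix $s>1$ and $\omega\ge2$. Let $k=\lceil s\rceil-1$ and $\mathbb B=\{\beta:\|\beta-\bo\|<1/\omega\}$. We make three assumptions.
\begin{itemize}
\item[(A1)] $\Ex\exp((v^Tx)^2/\omega^2)\le2$ for every unit vector $v$.
\item[(A2)] On $\mathbb B$ the risk is $k+1$ times continuously differentiable and the eigenvalues of $\nabla^2R$ lie in $[1/\omega,\omega]$.
\item[(A3)] On $\mathbb B$ the gradient $g=\nabla R$ satisfies $\|D^jg\|\le\omega$ for $1\le j\le k$, and
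$$\|D^kg(\beta)-D^kg(\beta')\|\le\omega\|\beta-\beta'\|^{s-k}.$$
\end{itemize}
These are conditions on the population. They allow correlated predictors and $p\gg n$. They involve neither the irrepresentable condition nor sparsity of the inverse Hessian.

\medskip
{\bf Examples.} Let $m_x(z)=\Ex[\phi(z,y)-\phi(0,y)\mid x]$. Suppose that, uniformly in $x$,
\begin{equation}\label{holder}
m_x^{(2)},\ldots,m_x^{(k+1)}\ \text{are bounded and}\ m_x^{(k+1)}\ \text{is $(s-k)$-H\"older.}
\end{equation}
Then $D^jR(\beta)[v_1,\ldots,v_j]=\Ex[m_x^{(j)}(\beta^Tx)\prod_iv_i^Tx]$ for $2\le j\le k+1$. By (A1) and H\"older's inequality, (A3) holds after enlarging $\omega$.

In quantile regression $m_x''$ is a multiple of the conditional density of $y$. So \eqref{holder} says that this density has H\"older smoothness $s-1$. For the logistic contrast $m_x''(z)=e^z/(1+e^z)^2$, whatever the law of $y\in\{0,1\}$, and \eqref{holder} holds for every $s$.

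For the hinge contrast \eqref{holder} fails, but the predictors can supply the smoothness. Suppose that $x$ is $N(\mu_\pm,\Sigma_\pm)$ in the two classes and the norms $\|\mu_\pm\|$ are bounded. Suppose also that $\|\bo\|$ and the eigenvalues of $\Sigma_\pm$ are bounded away from zero and infinity. Near $\bo$ the risk is then a smooth function of $\beta^T\mu_\pm$ and $\beta^T\Sigma_\pm\beta$, so (A3) holds for every $s$.

\subsection{Fitting Algorithm}

SDS has three tuning parameters: a penalty $\lambda$, a threshold $\tau$ and a number of iterations $J$. One third of the sample gives a Lasso estimator. Its thresholded version is $\beta_0$, with support $A_0$.

Let $H=\nabla^2R(\beta_0)$ and $u^*=\bo-\beta_0$. The correction $u^*$ solves the linear system $Hu+\gamma^*=0$, where $\gamma^*=-Hu^*$. The idea is to estimate $\gamma^*$ almost without bias and then to look for a sparse solution of this system.

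For a batch of observations, let $\hat g(\beta)$ be the batch average of $x_i\dot\phi(\beta^Tx_i,y_i)$. The algorithm uses four routines. {\it Every call of a routine uses batches that have not been used before.}

\medskip
{\it Multiplication by $H$.} Let $a_0,\ldots,a_k$ be the numbers such that $\sum_ja_jf(j)=f'(0)$ for all polynomials $f$ of degree at most $k$. On one small batch compute
$$
\Mult(u)=J^{-1}\sum_{j=0}^ka_j\,\hat g(\beta_0+jJu).
$$

{\it Solving on a set.} $\Solve(A,\gamma)$ starts from $u=0$, repeats $J$ times the update
$$u\leftarrow u-\omega^{-1}(\gamma+\Mult(u))_A,$$
and returns $u$.

\medskip
{\it Searching for a set.} $\Search(\gamma)$ starts from $A=A_0$, repeats $J$ times the steps
\begin{align*}
&\tilde u=\Solve(A,\gamma),\qquad \tilde d=\gamma+\Mult(\tilde u),\\
&A\leftarrow A_0\cup\{j\in A:|\tilde u_j|>2\tau\}\cup\{j\notin A:|\tilde d_j|>7\omega\tau\},
\end{align*}
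and returns $A$. This is a descent method for a GIC of the linear system.

\medskip
{\it Estimating $\gamma^*$.} $\Score(1)$ returns $\hat g(\beta_0)$, computed on one large batch. Once a set $A_l$ is available, $\Score(l+1)$ makes $k$ independent runs $U_i=\Solve(A_l,\Score(l))$, $i=1,\ldots,k$. Using one more large batch it returns
\begin{equation}\label{score}
\sum_{\emptyset\ne I\subseteq\{1,\ldots,k\}}c_I\,\hat g(\beta_0+\bar U_I)-\Mult(\bar U),
\qquad c_I=\frac{(-1)^{k-|I|}|I|^k}{k!}.
\end{equation}
Here $\bar U_I$ is the mean of the $U_i$ with $i\in I$, and $\bar U$ is the mean of all of them. The weights $c_I$ cancel every Taylor term of degree at most $k$ in which some $U_i$ appears twice.

\begin{algorithm}[tb]
\caption{SDS}\label{alg}
\begin{algorithmic}
\STATE {\bfseries Input:} the data, $s,\omega$ and $\lambda,\tau,J$
\STATE {\bfseries Screening} (Lasso, with $n'=\lfloor n/3\rfloor$)
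\STATE \quad $\tilde\beta=\text{argmin}_\beta\{\frac1{n'}\sum_{i\le n'}\phi(\beta^Tx_i,y_i)+\lambda|\beta|_1\}$;
\STATE \quad $A_0=\{j:|\tilde\beta_j|>\lambda\}$, \ $\beta_0=\tilde\beta_{A_0}$;
\STATE {\bfseries Debiasing}
\STATE \quad for $l=1,\ldots,k$ set $A_l=\Search(\Score(l))$;
\STATE \quad $\hat\beta=\beta_0+\Solve(A_k,\Score(k))$;
\STATE {\bfseries Selection} \ $\hat T=\{j:|\hat\beta_j|>\tau\}$
\STATE {\bfseries Output:} $\hat T$, $\hat\beta$
\end{algorithmic}
\end{algorithm}

The number of calls in Algorithm~\ref{alg} does not depend on the data. There are $O(1)$ large batches and $O(J^2)$ small ones, with constants depending on $s$. The second third of the sample is divided evenly among the large batches, and the last third among the small ones. Each of these observations is visited once, so the work after the Lasso is $O(np)$.

\subsection{A Selection Error Bound for SDS}

\begin{theorem}\label{th_up}
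Assume (A1)--(A3) and put $b=J^{s-1}(\lambda\sqrt t)^s$. There is a constant $K$, depending only on $s$ and $\omega$, with the following property. If
\begin{equation}\label{tuning}
\lambda\ge K\sqrt{\frac{\log(p\vee n)}{n}},\qquad K\log n\le J\le\frac1{K\lambda\sqrt t}
\end{equation}
and
\begin{equation}\label{window}
K(\lambda+b)\le\tau\le\frac{\bmin}{17\omega^2},
\end{equation}
then
$$
\PP(\hat T\ne T)\le\exp(-n\lambda^2/K).
$$
Moreover $\hat\beta=\bo+Z+e$, where $\Ex\exp(v^TZ)\le\exp(K\|v\|^2/n)$ for all $v$ and $\PP(\|e\|>Kb)\le\exp(-n\lambda^2/K)$.
\end{theorem}

The parameters can be chosen without knowing $t$ or $\bmin$.

\begin{corollary}\label{cor_cons}
Assume (A1)--(A3) with fixed $s,\omega$, and let $t\log(p\vee n)\log^2n=o(n)$. Take the smallest $\lambda$ and $J$ allowed by \eqref{tuning}, and
$$\tau=K\big[\lambda+J^{s-1}(2\lambda^2|A_0|)^{s/2}\big].$$
There is $K'=K'(s,\omega)$ such that $\PP(\hat T\neq T)\to0$ whenever
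$$
\bmin\ge K'\bigg[\sqrt{\frac{\log(p\vee n)}n}+(\log n)^{s-1}\Big(\frac{t\log(p\vee n)}n\Big)^{s/2}\bigg].
$$
In that case also $R(\hat\beta_{\hat T})-R(\bo)=O_P(t/n+b^2)$.
\end{corollary}

The debiasing step is also of interest without sparsity. No condition on $\bmin$ is then needed.

\begin{corollary}\label{cor_dense}
Assume (A1)--(A3) with fixed $s,\omega$, and let $p\log^3n=o(n)$. Take $\lambda,J$ as in Corollary~\ref{cor_cons}, omit the searches and put $A_1=\cdots=A_k=\{1,\ldots,p\}$. Then for any deterministic unit vectors $v$,
$$
v^T(\hat\beta-\bo)=O_P\Big(n^{-1/2}+(\log n)^{s-1}(p\log n/n)^{s/2}\Big).
$$
\end{corollary}

\begin{remark}
How fast the dimension may grow in M-estimation is a classical question \cite{Huber73,Mammen89,HeShao00}. Without symmetry assumptions, the bias of the minimum loss estimator can exceed $n^{-1/2}$ once $p\gg\sqrt n$. First-order bias corrections reach about $p=n^{2/3}$ for misspecified least squares \cite{CKR23} and for smooth estimating equations \cite{Lin24}. Corollary~\ref{cor_dense} gives the rate $n^{-1/2}$ up to $p=n^{1-1/s}$, apart from logarithms, and it allows nondifferentiable contrasts. Unlike those papers, it does not provide a normal approximation.
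\end{remark}

\begin{remark}
The rate $n^{-1/2}+(d/n)^{s/2}$ is familiar from the estimation of a {\it known} $s$-smooth functional of a $d$-dimensional parameter \cite{Nem00,KZ21,KL23}. The idea of evaluating Taylor terms on independent subsamples comes from that literature. In our problem the smooth map is the unknown $g$, its sample version may be discontinuous, and the relevant coordinates are unknown. The combination \eqref{score} is the polar form, or blossom, of a polynomial \cite{Ram89}. The routine Search is a version of forward--backward and active set methods \cite{Zhang11,HJLL18}.
\end{remark}

\section{Lower Bounds}\label{sec_low}

\subsection{A Selection Error Bound for Every Procedure}

Take the absolute contrast $\phi(z,y)=|y-z|$. In this subsection $t$ is an upper bound on $|T|$. Let $\mathcal P(s,\omega,t)$ be the class of distributions that satisfy (A1)--(A3) and $|T|\le t$ and have two further properties:
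\begin{itemize}
\item the predictors are independent, centred and of unit variance;
\item the conditional median of $y$ given $x$ equals $\bo^Tx$.
\end{itemize}

\begin{theorem}\label{th_low}
Let $s\ge3/2$. There are positive $\omega_0,n_0,c$, depending only on $s$, such that the following holds for $\omega\ge\omega_0$, $n\ge n_0$, $p\ge t\vee4$ and $t\log n\le n$.
\begin{itemize}
\item[(i)] For every selection procedure $\hat T$ there is a distribution in $\mathcal P(s,\omega,t)$ with
$$
\bmin\ge c\,\max\bigg\{\sqrt{\frac{\log p}n},\ \Big(\frac t{n\log n}\Big)^{s/2}\bigg\}
\qquad\text{and}\qquad\PP(\hat T\ne T)\ge\frac14 .
$$
\item[(ii)] If $t>100$, then for every estimator $\hat\beta_1$ there is a distribution in $\mathcal P(s,\omega,t)$ with
$$\PP\Big(|\hat\beta_1-\bo_1|\ge c\,\big(t/(n\log n)\big)^{s/2}\Big)\ge\frac14 .$$
\end{itemize}
\end{theorem}

\begin{remark}
The distributions used in the proof satisfy \eqref{holder}, and their conditional densities are bounded away from zero near the median. For $s=2$ these are the standard assumptions of quantile regression. Part (ii) shows that under them no estimator of a single coefficient is uniformly $\sqrt n$-consistent when $t\gg\sqrt n\log n$, even if $p=t$. So a restriction of this kind on the dimension cannot be removed by a better analysis or a better estimator.
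\end{remark}

\begin{remark}
The proof moves the median by a narrow oscillation of the noise density. The position of the oscillation depends on the other $t-1$ coefficients, which are known only up to $\sqrt{t/n}$. Averaging over this uncertainty erases the oscillation. Similar oscillating densities appear in computational lower bounds \cite{BRST21}. Here the oscillation is confined to a short interval, which makes it statistically invisible when $s\ge3/2$.
\end{remark}

\subsection{A Selection Error Bound for Best Subset Selection}

For a set $A$ let $\ell_A=\min\{\sum_{i\le n}\phi(\beta^Tx_i,y_i):{\rm supp}(\beta)\subseteq A\}$.

\begin{theorem}\label{th_bss}
Let $p>t$, $t/\sqrt n\to\infty$ and $t\log n/n\to0$. There are an infinitely differentiable contrast and a sequence of distributions with $\bmin=(t-1)/(16n)$ such that
\begin{itemize}
\item[(i)] for every $s>1$, assumptions (A1)--(A3) hold with $\omega$ depending only on $s$;
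\item[(ii)] for some set $T'\ne T$ of size $t$ we have $\PP(\ell_{T'}<\ell_T)\to1$.
\end{itemize}
\end{theorem}

Hence the global minimizer of GIC is inconsistent for every penalty that depends on the model only through its size. If $t=n^a$ with $1/2<a<1$ and $p$ is polynomial in $n$, SDS with $s=3$ is consistent on the same distributions. The example uses the leverage bias of misspecified least squares, which is studied in \cite{CKR23}.

\section{Conclusions}\label{sec_con}

For convex Lipschitz contrasts, the difficulty of model selection is governed by the smoothness of the risk. Up to $t\approx n^{1-1/s}$ the problem is as easy as in the normal linear model. Beyond that point the signal must be of order $(t/n)^{s/2}$. In both regimes one Lasso fit and one pass through the data suffice.

Several points remain open. The second terms of \eqref{intro_up} and \eqref{intro_low} differ by logarithmic factors. For $1<s<3/2$ the exponents do not match: Theorem~\ref{th_up} gives $s/2$, while Theorem~\ref{th_low}, applied to the smaller class with smoothness $3/2$, gives $3/4$. SDS needs $s$ and the bound $\omega$, so it is not fully constructive in the sense of \cite{Pok19}. Finally, the results concern random designs, the constants grow quickly with $s$, and the algorithm has not been tested numerically.

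\appendix

\section{Proofs and auxiliary results}

\subsection{Conventions}

In Subsections A.1--A.4 the positive constants $C,c$ depend only on $s$ and $\omega$. They may change from line to line, but they never depend on $K$, which is chosen last. The symbol $O(a)$ stands for a vector of $\ell_2$ norm at most $Ca$.

Put $r=\lambda\sqrt t$. By \eqref{tuning},
$$
Jr\le1/K,\qquad n^{-s/2}\le b\le K^{1-s}r,\qquad J^2\le n/K^4 .
$$
Thus for large $K$ we have $Cb\le r$ and $e^{-cJ}\le b^2$, and every point within distance $CJr$ of $\bo$ lies in $\mathbb B$. Large batches have size at least $cn$, and small ones at least $cn/J^2$.

We call $Z$ a {\it noise vector} if $\Ex\exp(v^TZ)\le\exp(C\|v\|^2/n)$ for all $v$. This property is preserved by deterministic linear maps of bounded norm. By H\"older's inequality it is also preserved by sums of boundedly many terms. Finally, suppose that each $Z_i$ is a noise vector given the past, and that $W_i$ is a matrix determined by the past. If $\|W_i\|\le w_i$ for constants with $\sum_iw_i^2\le C$, then successive conditioning shows that $\sum_iW_iZ_i$ is a noise vector.

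An event holds {\it with high probability} (w.h.p.) if it fails with probability at most $(np)^C\exp(-cn\lambda^2)$. A noise vector satisfies $|Z|_\infty\le\lambda$ w.h.p. An intersection of $n$ such events again holds w.h.p. For large $K$ the failure probability is at most $\exp(-n\lambda^2/K)$.

Since $|\dot\phi|\le1$, (A1) implies that for a fixed $\beta$ and a batch of size $m$,
\begin{equation}\label{batch}
\Ex\exp\big(v^T(\hat g(\beta)-\Ex\hat g(\beta))\big)\le\exp(C\|v\|^2/m).
\end{equation}
The vector $\Ex\hat g(\beta)$ is a subgradient of $R$ at $\beta$, so it equals $g(\beta)$ on $\mathbb B$.

\subsection{Auxiliary Lemmas}

The first lemma follows the convexity argument of \cite{Geer08}.

\begin{lemma}\label{lem_lasso}
W.h.p.\ $|A_0|\le17\omega t$ and $\|u^*\|\le Cr$. If $\bmin\ge33\omega\lambda$, then also $|A_0|\ge t/2$.
\end{lemma}

\begin{proof}
Let $R_n$ be the empirical risk on the first $n'$ observations. Put $\varrho=16\omega\lambda t$ and
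$$V=\sup_{|u|_1\le\varrho}\big|(R_n-R)(\bo+u)-(R_n-R)(\bo)\big|.$$
Let $\sigma_i$ be independent random signs. Symmetrization \cite[Lemma 2.3.1]{VW96} and contraction \cite[Theorem 4.12]{LT91} give, for $a>0$,
$$
\Ex e^{aV}\le\Ex\exp\Big(\frac{4a\varrho}{n'}\Big|\sum_{i\le n'}\sigma_ix_i\Big|_\infty\Big)\le2p\exp(Ca^2\varrho^2/n).
$$
Hence $V\le\lambda\varrho/4$ w.h.p. We work on this event.

Let $\mathcal K=\{u:|u|_1\le\varrho,\ \|u\|\le\varrho/\sqrt t\}$, so that $\bo+\mathcal K\subset\mathbb B$. Suppose that $\tilde\beta-\bo\notin\mathcal K$. By convexity there is a boundary point $u$ of $\mathcal K$ such that the penalized loss at $\bo+u$ does not exceed that at $\bo$. By (A2),
$$
\frac{\|u\|^2}{2\omega}+\lambda|u|_1\le2\lambda\sqrt t\,\|u\|+\frac{\lambda\varrho}4\le\frac{\|u\|^2}{4\omega}+\frac{\lambda\varrho}2 .
$$
So $|u|_1\le\varrho/2$ and $\|u\|^2\le\varrho^2/(8t)$, which is impossible on the boundary.

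Therefore $\tilde\beta-\bo\in\mathcal K$. This gives $|A_0\setminus T|\le\varrho/\lambda$ and
$$\|\tilde\beta-\beta_0\|^2\le t\lambda^2+\|\tilde\beta-\bo\|^2\le Cr^2.$$
Under the last assumption of the lemma, $|T\setminus A_0|\le\varrho/(\bmin-\lambda)\le t/2$.
\end{proof}

From now on we condition on the first third of the sample and assume the conclusion of Lemma~\ref{lem_lasso}. Let $g_k$ be the Taylor polynomial of degree $k$ of $u\mapsto g(\beta_0+u)$. By (A3),
\begin{equation}\label{taylor}
\|g(\beta_0+u)-g_k(u)\|\le\omega\|u\|^s\qquad\text{if }\beta_0+u\in\mathbb B .
\end{equation}
Let $H_A$ be the $A\times A$ block of $H$. Both $H_A$ and its inverse $H_A^{-1}$ are padded with zeros when they act on $\R^p$. Each statement about a call of a routine is conditional on all data used before that call.

\begin{lemma}\label{lem_solve}
(i) For every $u$ we have $\Mult(u)=Hu+Z+e$, where $Z$ is a noise vector. If $u=O(r)$, then $e=O(b)$.

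(ii) For all $A$ and $\gamma$ we have $\Solve(A,\gamma)=-H_A^{-1}\gamma+Z+e$, where $Z$ is a noise vector supported on $A$. If $|A|\le Ct$ and $\gamma_A=O(r)$, then w.h.p.\ $e=O(b)$ and the output is $O(r)$.
\end{lemma}

\begin{proof}
(i) Put $Z=\Mult(u)-\Ex\,\Mult(u)$. This is a noise vector by \eqref{batch}, because the factor $J^{-1}$ compensates for the batch size. The choice of the $a_j$ gives $J^{-1}\sum_ja_jg_k(jJu)=Hu$. By \eqref{taylor}, the remaining error is $O(J^{-1}(Jr)^s)=O(b)$.

(ii) Let $u^i$ be the iterates, and write $\Mult(u^i)=Hu^i+Z^i+e^i$ as in (i). Put $u=-H_A^{-1}\gamma$. The matrix $W=I-H_A/\omega$, acting on vectors supported on $A$, has norm at most $1-\omega^{-2}$. Unrolling the recursion gives
$$
u^i=u-W^iu+S^i+B^i,
$$
where
$$
S^i=-\frac1\omega\sum_{j<i}W^{i-1-j}Z^j_A,\qquad
B^i=-\frac1\omega\sum_{j<i}W^{i-1-j}e^j_A .
$$
Each $S^i$ is a noise vector. Take $Z=S^J$.

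Under the additional assumptions $u=O(r)$, and w.h.p.\ $\|S^i\|\le\lambda\sqrt{|A|}\le Cr$ for all $i\le J$. Fix $C_0$ such that $2\|u\|+\|S^i\|+r\le C_0r$ on this event. If $\|u^j\|\le C_0r$ for all $j<i$, then (i) gives $\|B^i\|\le Cb\le r$, and so $\|u^i\|\le C_0r$. By induction this holds up to $i=J$. Hence $e=B^J-W^Ju=O(b)$.
\end{proof}

Put $T_0=T\cup A_0$. The vector $u^*$ is supported on $T_0$ and agrees with $\bo$ outside $A_0$.

\begin{lemma}\label{lem_search}
Let $\gamma=\gamma^*+Z+e$, where $\|e\|\le\varepsilon$ and $b\le\varepsilon\le Cr$. Suppose that the vectors
$$Z,\qquad H_{T_0}^{-1}Z,\qquad \zeta=Z-HH_{T_0}^{-1}Z$$
have $\ell_\infty$ norms at most $\lambda$. Then w.h.p.\ the set $A=\Search(\gamma)$ satisfies $|A|\le Ct$ and $\|u^*-u^*_A\|\le C\varepsilon$.
\end{lemma}

\begin{proof}
Define a quadratic loss and its GIC by
$$
Q(u)=\gamma^Tu+\tfrac12u^THu,\qquad \Phi(A)=\min_{{\rm supp}(u)\subseteq A}Q(u)+\mu|A|,\qquad\mu=9\omega\tau^2 .
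$$
Let $u^o=u^*-H_{T_0}^{-1}Z$. Then $\nabla Q(u^o)=e+\zeta$ and $\zeta_{T_0}=0$. By \eqref{window} we have $\lambda\le\tau/(16\omega)$, and $|u^o_j|\ge16\omega^2\tau$ for $j\in T\setminus A_0$.

For $A\supseteq A_0$ put
$$
u=-H_A^{-1}\gamma,\quad d=\nabla Q(u),\quad \Delta=u-u^o,\quad F=A\setminus T_0,\quad M=T_0\setminus A .
$$
Then $d_A=0$, and
\begin{equation}\label{basic}
\sqrt{|M|}\le\frac{\|\Delta\|}{16\omega^2\tau},\qquad |\zeta^T\Delta|\le\frac{\tau\sqrt{|F|}\,\|\Delta\|}{16\omega}.
\end{equation}
The excess $E(A)=\Phi(A)-Q(u^o)-\mu|T_0|$ can be written in two ways:
\begin{align}
E(A)&=(e+\zeta)^T\Delta+\tfrac12\Delta^TH\Delta+\mu|F|-\mu|M|\label{exc1}\\
&=d^T\Delta-\tfrac12\Delta^TH\Delta+\mu|F|-\mu|M|.\label{exc2}
\end{align}

{\it Step 1: the excess controls the error.} By \eqref{basic},
$$
|e^T\Delta|\le\frac{\|\Delta\|^2}{16\omega}+4\omega\varepsilon^2,\qquad
|\zeta^T\Delta|\le\frac{\|\Delta\|^2}{16\omega}+\frac{\mu|F|}2,\qquad
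\mu|M|\le\frac{\|\Delta\|^2}{16\omega}.
$$
So \eqref{exc1} yields
\begin{equation}\label{exclow}
E(A)\ge\frac{\|\Delta\|^2}{4\omega}+\frac{\mu|F|}2-4\omega\varepsilon^2 .
\end{equation}
Since $u^o=O(r)$ and $\zeta^Tu^o=0$, we have $E(A_0)\le Q(0)-Q(u^o)\le Cr^2$.

Consider a round that starts from a set $A$ with $E(A)\le E(A_0)$. By \eqref{exclow}, $|F|\le Cr^2/\tau^2\le Ct$. Hence $|A|\le Ct$ and $\gamma_A=O(r)$. By Lemma~\ref{lem_solve}, w.h.p.\ each of $\tilde u-u$ and $\tilde d-d$ is a noise vector plus $O(b)$. Therefore w.h.p.
\begin{equation}\label{accurate}
|\tilde u-u|_\infty\vee|\tilde d-d|_\infty\le\lambda+Cb\le\tau .
\end{equation}

{\it Step 2: a round decreases GIC.} Let $D_+$ and $D_-$ be the sets added and removed in this round, and let $A'$ be the new set. By \eqref{accurate},
$$
|d_j|\ge6\omega\tau\ \text{ on }D_+,\qquad |d_j|\le8\omega\tau\ \text{ off }D_+,
$$
$$
|u_j|\le3\tau\ \text{ on }D_-,\qquad |u_j|\ge\tau\ \text{ on }F\setminus D_- .
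$$
The vector $u'=u-u_{D_-}-d_{D_+}/\omega$ is supported on $A'$, and
$$Q(u')\le Q(u)-\frac{\|d_{D_+}\|^2}{2\omega}+\frac\omega2\|u_{D_-}\|^2.$$
Since $\mu|D_+|\le\|d_{D_+}\|^2/(4\omega)$ and $\omega\|u_{D_-}\|^2\le\mu|D_-|$, it follows that
$$
E(A)-E(A')\ge G:=\frac{\|d_{D_+}\|^2}{4\omega}+\frac{\mu|D_-|}2 .
$$
In particular the excess does not increase. By induction, \eqref{accurate} holds w.h.p.\ in all rounds.

{\it Step 3: the decrease is geometric.} The bounds of Step 2 and \eqref{basic} give
$$
\tau\sqrt{|F|}\le\tau\sqrt{|D_-|}+\|\Delta\|,\qquad
d^T\Delta=d_M^T\Delta\le\|d_{D_+}\|\,\|\Delta\|+\frac{\|\Delta\|^2}{2\omega}.
$$
Insert these bounds and \eqref{basic} into $\|\Delta\|^2/\omega\le\Delta^TH\Delta=(d-e-\zeta)^T\Delta$. We obtain
$$
\frac{7\|\Delta\|}{16\omega}\le\|d_{D_+}\|+\varepsilon+\tau\sqrt{|D_-|},
$$
so $\|\Delta\|^2\le C(G+\varepsilon^2)$. By \eqref{exc2}, $E(A)\le d^T\Delta+\mu|F|\le C(G+\varepsilon^2)$. Consequently
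$$E(A')\le(1-1/C)E(A)+\varepsilon^2 .$$

After $J$ rounds $E(A)\le Cr^2e^{-cJ}+C\varepsilon^2\le C\varepsilon^2$. Then \eqref{exclow} gives $\|\Delta\|\le C\varepsilon$ and $|A|\le Ct$. Finally, $|u^*_j|\le2|u^o_j|=2|\Delta_j|$ for $j\in M$, so $\|u^*-u^*_A\|\le2\|\Delta\|$.
\end{proof}

\begin{lemma}\label{lem_polar}
Let $\Psi$ be a polynomial map of degree at most $k$, and put
$$\bar\Psi(u_1,\ldots,u_k)=\sum_{I\ne\emptyset}c_I\Psi(\bar u_I).$$
Then $\bar\Psi$ is affine in each argument and $\bar\Psi(u,\ldots,u)=\Psi(u)$. Moreover $\sum_Ic_I\bar u_I=\bar u$.
\end{lemma}

\begin{proof}
The map $(a,u)\mapsto a^k\Psi(u/a)$ is a homogeneous polynomial of degree $k$. By the polarization identity, the value of its symmetric $k$-linear form at $(1,u_1),\ldots,(1,u_k)$ is
$$\frac1{k!}\sum_{I\neq\emptyset}(-1)^{k-|I|}|I|^k\Psi(\bar u_I).$$
This proves the first two claims. The sum $\sum_Ic_I\bar u_I$ is a multiple of $\bar u$ by symmetry, and it equals $u$ when all $u_i=u$.
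\end{proof}

\subsection{Proof of Theorem~\ref{th_up}}

Let $\Psi(u)=g_k(u)-Hu$. This polynomial has no linear term, so
\begin{equation}\label{flat}
\|D\Psi(u)\|\le C\|u\|\qquad\text{for }\|u\|\le1 .
\end{equation}
Since $g(\beta_0+u^*)=0$, the bound \eqref{taylor} gives
\begin{equation}\label{target}
\Psi(u^*)=\gamma^*+O(b).
\end{equation}

Put $\varepsilon_l=r^{l+1}+b$. We prove three statements by induction on $l=1,\ldots,k$. In each of them, the sets found earlier are held fixed and satisfy (b).
\begin{itemize}
\item[(a)] $\Score(l)=\gamma^*+Z+e$, where $Z$ is a noise vector and w.h.p.\ $e=O(\varepsilon_l)$.
\item[(b)] W.h.p.\ $|A_l|\le Ct$ and $u^*-u^*_{A_l}=O(\varepsilon_l)$.
\item[(c)] $\Solve(A_l,\Score(l))=u^*+Z+e$, where $Z$ is a noise vector supported on $A_l$ and w.h.p.\ $e=O(\varepsilon_l)$.
\end{itemize}

For $l=1$, statement (a) follows from \eqref{batch}, \eqref{flat} and \eqref{target}, because $g(\beta_0)=\Psi(0)=\Psi(u^*)+O(r^2)$.

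Statement (a) implies (b) by Lemma~\ref{lem_search}, since the three vectors in that lemma are noise vectors.

Statements (a) and (b) imply (c). Indeed, let $A=A_l$ and let $\gamma=\gamma^*+Z+e$ be a fresh run of $\Score(l)$. W.h.p.\ $\gamma_A=O(r)$, and
$$
-H_A^{-1}\gamma=u^*_A+H_A^{-1}H(u^*-u^*_A)-H_A^{-1}Z-H_A^{-1}e=u^*-H_A^{-1}Z+O(\varepsilon_l).
$$
It remains to apply Lemma~\ref{lem_solve}(ii).

We now show that (c) for $l$ implies (a) for $l+1$. Write $U_i=u^*+Z_i+e_i$ as in (c). The vectors $Z_1,\ldots,Z_k$ are independent, because the runs use disjoint batches. W.h.p.\ all $Z_i$ and $U_i$ are $O(r)$.

Let $Z'$ be the difference between \eqref{score} and its conditional mean given the $k$ runs. It is a noise vector by \eqref{batch}. By \eqref{taylor} and Lemmas~\ref{lem_solve}(i) and \ref{lem_polar}, w.h.p.
\begin{align*}
\Score(l+1)&=\bar\Psi(U_1,\ldots,U_k)+Z'+O(b)\\
&=\bar\Psi(u^*+Z_1,\ldots,u^*+Z_k)+Z'+O(r\varepsilon_l+b).
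\end{align*}
The second line uses \eqref{flat}. Since $\bar\Psi$ is affine in each argument, changing one argument at a time gives
$$
\bar\Psi(u^*+Z_1,\ldots,u^*+Z_k)=\Psi(u^*)+\sum_{i=1}^kL_iZ_i ,
$$
where the matrix $L_i$ depends only on $Z_1,\ldots,Z_{i-1}$. By \eqref{flat}, w.h.p.\ $\|L_i\|\le Cr\le1$ for all $i$. So w.h.p.\ the last sum equals $\sum_i\mathbb I(\|L_i\|\le1)L_iZ_i$, which is a noise vector. Together with \eqref{target} and $r\varepsilon_l+b\le2\varepsilon_{l+1}$, this proves (a) for $l+1$.

Since $k+1\ge s$, we have $\varepsilon_k\le2b$. Statement (c) for $l=k$ therefore gives $\hat\beta=\bo+Z+e$ with $e=O(b)$ w.h.p. (We put $Z=0$ if the conclusion of Lemma~\ref{lem_lasso} or some instance of (b) fails.) Thus w.h.p.\ $|\hat\beta-\bo|_\infty\le\lambda+Cb\le\tau$. As $\bmin>2\tau$, this implies $\hat T=T$. \qed

\subsection{Proofs of Corollaries~\ref{cor_cons} and \ref{cor_dense}}

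In Corollary~\ref{cor_cons}, condition \eqref{tuning} holds for large $n$. Lemma~\ref{lem_lasso} gives $t\le2|A_0|\le34\omega t$ w.h.p., so \eqref{window} holds if $K'$ is large. The threshold depends only on the first third of the sample, on which the proof of Theorem~\ref{th_up} conditions. Hence that proof applies unchanged. The claim on the risk follows from (A2), because $\hat\beta_T-\bo=Z_T+e_T$ and $\Ex\|Z_T\|^2\le Ct/n$.

For Corollary~\ref{cor_dense}, replace $t$ by $p$ throughout. The bound on $\|u^*\|$ in Lemma~\ref{lem_lasso} uses only $|T|\le t$. Statement (b) is now trivial, and the proofs of (a) and (c) do not use \eqref{window}. \qed

\subsection{Proof of Theorem~\ref{th_low}}

In this subsection constants depend only on $s$, and $n$ is large.

First let $x\sim N(0,I_p)$ and $y=\beta^Tx+\xi$, where $\xi\sim N(0,1)$ is independent of $x$. Let $\beta$ have one nonzero coordinate, equal to $\frac12\sqrt{\log p/n}$. These $p$ distributions belong to the class. The Kullback--Leibler divergence between any two of the sample laws is $(\log p)/4$. By Fano's inequality \cite[Chapter 2]{Tsy09}, every procedure errs under one of them with probability at least $3/4-\log2/\log p\ge1/4$.

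This proves (i) when the first term of the maximum is the larger one, which includes the case $t\le100$. So assume that $d=t-1\ge100$.

\medskip
{\it Construction.} Put
$$
\rho^2=\frac d{64n}\le\frac1{64\log n},\qquad N=\frac{4\sqrt{\log n}}\rho .
$$
Fix three infinitely differentiable functions with compact support:
\begin{itemize}
\item an even probability density $f$ that equals $1/8$ on $[-3,3]$;
\item an odd function $\psi$, supported in $\{1<|u|<3\}$, with $|\psi|\le1/8$ and $\int_0^\infty\psi=1/8$;
\item an even function $\chi$ with values in $[0,1]$ that equals $1$ on $[-\frac14,\frac14]$ and $0$ outside $[-\frac12,\frac12]$.
\end{itemize}
Define
$$
h(u)=N^{-s}\chi(u)\cos(Nu)\exp\big(-u^2/(2\rho^2)\big).
$$
Since $1/\rho\le N$, we have $|h^{(j)}|\le CN^{j-s}$ for $j\le k+1$. In particular $|h'|\le1/2$. So $h$ has a unique fixed point $\alpha$, and $\frac23N^{-s}\le\alpha\le2N^{-s}$.

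Let $x=(w,z)$, where $w$ is a random sign and $z\sim N(0,I_{p-1})$ is independent of $w$. Let $\mathbf 1\in\R^{p-1}$ have ones in its first $d$ coordinates and zeros elsewhere. Let $\theta$ have entries $\pm1/(8\sqrt n)$ in these $d$ coordinates and zeros elsewhere, so that $\|\theta\|=\rho$.

Write $m=\theta^Tz$ and $\tilde y=y-\mathbf 1^Tz$. For $\iota\in\{0,1\}$, let $P_{\iota,\theta}$ be the distribution under which $\tilde y$ has conditional density
$$
\begin{cases}
f(\tilde y)+m\psi(\tilde y)-\iota w\,h'(\tilde y-m)/8&\text{if }|m|\le1/4,\\
f(\tilde y-m-\iota w\alpha)&\text{otherwise.}
\end{cases}
$$

{\it Membership in the class.} For $|m|\le1/4$ and $|u|\le3/4$, the conditional distribution function at $m+u$ equals
$$\frac12+\frac{u-\iota w\,h(u)}8 .$$
Since $h$ is even, this is $1/2$ at $u=\iota w\alpha$. Thus for every $x$ the conditional median of $y$ is $\bo^Tx$, where
$$\bo=(\iota\alpha,\ \mathbf 1+\theta).$$
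Its support is $\{2,\ldots,t\}$ for $\iota=0$ and $\{1,\ldots,t\}$ for $\iota=1$. In both cases $\bmin\ge\alpha\ge c\,(t/(n\log n))^{s/2}$.

Assumption (A1) is clear. The derivatives $h',\ldots,h^{(k)}$ are bounded, and
$$
|h^{(k)}(u)-h^{(k)}(u')|\le CN^{k-s}\min(1,N|u-u'|)\le C|u-u'|^{s-k}.
$$
This gives \eqref{holder}, hence (A3) and the upper bound in (A2). The conditional density is at least $1/16$ within distance $1/2$ of the median. So for a unit vector $v$,
$$
v^T\nabla^2R(\beta)v\ge\tfrac18\,\Ex\big[(v^Tx)^2\,\mathbb I(|x^T(\beta-\bo)|\le\tfrac12)\big].
$$
By the Cauchy--Schwarz and Chebyshev inequalities, this is at least $1/16$ on $\mathbb B$ if $\omega_0$ is large. Hence $P_{\iota,\theta}\in\mathcal P(s,\omega,t)$.

\medskip
{\it Reduction to a second moment.} Draw the signs of $\theta$ uniformly. We show that the sample laws for $\iota=0$ and $\iota=1$, averaged over $\theta$, are at total variation distance at most $1/4$. The two error probabilities of any test then sum to at least $3/4$. This proves (i), and it also proves (ii) because $\bo_1=\iota\alpha$.

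We have $\PP(|m|>1/4)\le2\exp(-1/(32\rho^2))\le2n^{-2}$. On this event, replace the conditional density by $f(\tilde y)$. This changes each sample law by at most $2/n$ in total variation. We work with the modified laws from now on.

Call an observation {\it inner} if $|\tilde y|\le1$. This has conditional probability $1/4$ whatever $x$, $\theta$ and $\iota$ are. Let $\mathcal D$ consist of the indices of the inner observations and the values of all the other observations. The joint law of $(\theta,\mathcal D)$ does not depend on $\iota$.

Given $(\theta,\mathcal D)$, the inner observations are independent. For $\iota=0$ their law does not depend on $\theta$: the vector $x$ has its original law, and $\tilde y$ is independent of $x$ and uniform on $[-1,1]$. For $\iota=1$ each of them has density
$$1-w\,h'(\tilde y-m)\,\mathbb I(|m|\le1/4)$$
with respect to this law.

Let $L$ be the likelihood ratio of the two averaged sample laws. It is the posterior mean, given $\mathcal D$, of the product of these densities. Let $\theta,\theta'$ be independent draws from that posterior, and put $m'=\theta'^Tz$. Squaring $L$ and integrating out the inner observations gives
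\begin{equation}\label{second}
\Ex_0L^2\le\Ex\exp\big(n\,|\kappa(\theta,\theta')|\big),
\end{equation}
where
$$
\kappa(\theta,\theta')=\tfrac12\,\Ex_z\big[\Gamma(m-m')\,\mathbb I(|m|\vee|m'|\le\tfrac14)\big],\qquad
\Gamma(v)=\int h'(u)h'(u+v)\,du .
$$

{\it Close pairs.} We have $|h'(u)|\le CN^{1-s}(1+|u|/\rho)\exp(-u^2/(2\rho^2))$. Since $s\ge3/2$, it follows that
$$
|\Gamma|\le\Gamma(0)\le CN^{2-2s}\rho\le C\rho/N\le\rho^2 .
$$
Hence $n|\kappa|\le d/64$ for every pair.

The pair $(\theta,\theta')$ has the same law as the true parameter together with one posterior draw given $\mathcal D$. The event $\|\theta-\theta'\|<\rho$ means that fewer than $d/4$ signs differ. Suppose that $\tilde y$ had density $f$ independently of $x$ and $\theta$, and that $\theta'$ were drawn from the data by the same rule. Then $\theta'$ would be independent of $\theta$. By Hoeffding's inequality the event would have probability at most $e^{-d/8}$.

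The likelihood ratio of the actual law for $\iota=0$ to this reference law has second moment at most $(1+\rho^2\int\psi^2/f)^n\le e^{d/64}$. By the Cauchy--Schwarz inequality,
$$\PP(\|\theta-\theta'\|<\rho)\le e^{-7d/128}.$$
So close pairs contribute at most $e^{-5d/128}\le0.03$ to \eqref{second}.

\medskip
{\it Distant pairs.} Let $\|\theta-\theta'\|\ge\rho$. Dropping the indicator changes $\kappa$ by at most $Cn^{-2}$. If $\hat h$ is the Fourier transform of $h$, then
$$
\Ex_z\Gamma(m-m')=\frac1{2\pi}\int\nu^2|\hat h(\nu)|^2\exp\big(-\nu^2\|\theta-\theta'\|^2/2\big)\,d\nu .
$$
The frequencies $|\nu|\ge N/2$ contribute at most $\Gamma(0)e^{-N^2\rho^2/8}\le n^{-2}$. For $|\nu|<N/2$ we have
$$
|\hat h(\nu)|\le CN^{-s}\big(e^{-N^2\rho^2/8}+e^{-1/(32\rho^2)}\big)\le CN^{-s}n^{-2}.
$$
Here the first term bounds the transform without the cutoff $\chi$, and the second bounds the effect of the cutoff. These frequencies contribute at most $CN^{3-2s}n^{-4}\le Cn^{-4}$. Thus $|\kappa|\le Cn^{-2}$ for distant pairs.

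Altogether $\Ex_0L^2\le e^{C/n}+0.03\le1.04$. The total variation distance between the original averaged laws is therefore at most $\frac12\sqrt{0.04}+4/n\le1/4$. \qed

\subsection{Proof of Theorem~\ref{th_bss}}

Take $\phi(z,y)=q(y-z)$, where $q$ is even and infinitely differentiable and $q(0)=0$. Let $q''$ take values in $[0,1]$, equal $1$ on $[-\frac12,\frac12]$ and vanish outside $[-1,1]$. Then $q$ is convex and $1$-Lipschitz. Also $q(u)\le u^2/2$, with equality for $|u|\le1/2$.

Let $w,\xi$ be random signs, let $V$ be uniform on $\{0,1\}$ and let $z\sim N(0,I_{p-2})$, all independent. With $d=t-1$ and $\alpha=d/(16n)$, define
$$
x=(w,w',Vz),\qquad w'=(1-2V)\xi,\qquad y=\alpha w+V(z_1+\cdots+z_d)+\xi/4 .
$$
Since $\Ex[x\xi]=0$, the risk is minimized by the coefficients in the formula for $y$. So $T=\{1,3,\ldots,d+2\}$ and $\bmin=\alpha$. Condition \eqref{holder} holds for every $s$. The Hessian at $\bo$ is $\Ex xx^T={\rm diag}(1,1,\frac12,\ldots,\frac12)$, and the third derivative of $R$ is bounded. This proves (i).

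From now on $w,w',\xi$ denote the vectors of the $n$ sample values. Let $\Pi$ be the projection onto the columns $3,\ldots,d+2$ of the design matrix, and let $\Pi_T$ be the projection onto the columns in $T$. Both are independent of $\xi$.

With probability tending to one, the squared singular values of the submatrix with columns in $T$ are at least $cn$, and its squared row norms are at most $Ct$. The diagonal entries of $\Pi_T$ are then at most $Ct/n$. By Hoeffding's inequality,
$$|\Pi_T\xi|_\infty=O_P\big(\sqrt{t\log n/n}\big)=o_P(1).$$
So the least squares residuals $(I-\Pi_T)\xi/4$ lie in $[-\frac12,\frac12]$ with probability tending to one. On that event the least squares fit is a stationary point of the convex loss, and hence its minimizer on $T$. Since $\Pi_T-\Pi$ has rank at most one,
$$
2\ell_T=\|(I-\Pi)\xi\|^2/16-O_P(1).
$$

The projection $\Pi$ involves only the rows with $V_i=1$, on which $w'=-\xi$. As $d/\sqrt n\to\infty$,
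$$
w'^T(I-\Pi)\xi=\sum_{i=1}^n(1-2V_i)+\xi^T\Pi\xi=d\,(1+o_P(1)).
$$
Let $T'=\{2,\ldots,d+2\}$, and give the second predictor the coefficient $2\alpha$. Then
\begin{align*}
2\ell_{T'}&\le\|(I-\Pi)(\xi/4+\alpha w-2\alpha w')\|^2\\
&\le\|(I-\Pi)\xi\|^2/16+O_P(\alpha\sqrt n)-\alpha d\,(1+o_P(1))+9n\alpha^2 .
\end{align*}
We have $\alpha d=16n\alpha^2$ and $n\alpha^2\to\infty$. Hence $2(\ell_{T'}-\ell_T)\le-(7+o_P(1))\,n\alpha^2$, which proves (ii). \qed

\end{document}
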